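# The mock modular forms of Bruinier, Ono and Rhoades: irrationality and exact denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruinier, Ono and Rhoades proved that the mock modular form attached to a CM newform has algebraic coefficients. Ehlen, Li and Schwagenscheidt showed that they lie in the Hecke field. We prove the converse of this rationality statement for almost all elliptic curves $y^2=x^3+Ax+B$ with $|A|,|B|\le X$. For almost all of these curves the coefficients lie in no number field of degree at most $(\log X)^{1/15}$. For every CM newform of weight at least 2, we also determine the denominators of all coefficients outside an explicit finite set of primes. Finally, we prove the unboundedness of denominators conjectured by Ehlen, Li and Schwagenscheidt.

## 1. Introduction

Let $k\ge2$, and let $g=\sum b(n)q^n\in S_k(\Gamma_0(N),\bar\chi)$ be a normalized newform with coefficient field $F_g$. Following [BOR], a harmonic Maass form $f\in H_{2-k}(\Gamma_0(N),\chi)$ is *good for $g$* if:

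- its principal part at $\infty$ lies in $F_g[q^{-1}]$;
- its principal parts at the other cusps are constant;
- its shadow $\xi_{2-k}f$ equals $g/\|g\|^2$.

Here $\|g\|^2=\int_{\Gamma_0(N)\backslash\mathbb H}|g|^2y^{k-2}dx\,dy$. Good forms exist for every $g$. We write $f^+=\sum c(n)q^n$ for the holomorphic part of $f$.

### 1.1. Previous results

**Algebraicity.** The main theorem of [BOR] says that if $g$ has CM, then all $c(n)$ lie in a cyclotomic extension of $F_g$. They also show, for any $g$, that if $p\nmid N$ and $b(p)=0$, then $c(n)$ is algebraic whenever $\operatorname{ord}_p n$ is odd.

Candelori [Ca] gave a geometric proof of algebraicity in the CM case. Ehlen, Li and Schwagenscheidt [ELS, Cor. 1.2] proved that $c(n)\in F_g$ in that case. They conjectured that in integral weight $2-k\le0$, a non-modular mock modular form has algebraic coefficients only if its shadow is a combination of binary theta series, and that its denominators are then unbounded.

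**The converse.** The strongest relevant result that I know is due to Baldi, Binyamini and Urbanik [BBU]. For suitable fixed one-parameter families, they prove the period conjecture up to any fixed degree at a density-one set of integer parameters. Over higher-dimensional bases they obtain an analytically dense set of algebraic points. Together with Lemma 2.1 below, this gives irrational coefficients for almost all members of such a fixed pencil of elliptic curves.

**Denominators.** Bringmann, Guerzhoy and Kane [BGK] showed that in the CM case $f^+$ becomes a $p$-adic modular form after a correction, which vanishes at split primes. At an inert prime it is governed by
$$\alpha_p=\lim_{m\to\infty}\frac{p^{(k-1)(2m+1)}c(p^{2m+1})}{(-\chi(p)p^{k-1})^m},$$
and they asked whether $\alpha_p$ can vanish. Exact valuations are known when $\dim S_k(\Gamma_0(N))=1$ [AS, HJ, T1], and when $k=2$ and $F_g=\mathbb Q$ [T2]. Tajima [T3] proved that $\alpha_p\ne0$ when $g$ has real coefficients, $N\ge5$ and $p\nmid 6N$.

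### 1.2. New results

Let $E/\mathbb Q$ be an elliptic curve of conductor $N$ with newform $g_E$. Define
$$d(E)=\min_f\,[\mathbb Q(c(n):n\neq0):\mathbb Q]\in\{1,2,\dots,\infty\},$$
where $f$ runs over all forms in $H_0(\Gamma_0(N))$ whose shadow is a non-zero complex multiple of $g_E$. By [ELS], $d(E)=1$ if $E$ has CM. Let $E_{A,B}$ be the curve $y^2=x^3+Ax+B$.

**Theorem A.** *There are absolute constants $C,\delta>0$ such that the following hold for every $d\ge1$.*

1. *Let $X,Y\ge3$, $L=\log XY$ and $G=|\log(X^3/Y^2)|>0$. The number of integer pairs with $|A|\le X$, $|B|\le Y$, $4A^3+27B^2\ne0$ and $d(E_{A,B})\le d$ is at most*
$$C\,XY\left(\frac{d^{14}L^7}{G^8}+\frac1{\log\min(X,Y)}\right).$$
*For $X=Y$ this is $O(d^{14}X^2/\log X)$.*
2. *For every integer $A\neq0$, at most one integer $B$ with $1\le B\le|A|^{\delta/d^{14}}$ has $d(E_{A,B})\le d$.*

This treats the full two-parameter family, and the degree may grow. For example, $d(E_{A,B})>(\log X)^{1/15}$ for almost all $|A|,|B|\le X$.

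If $f$ is good for $g_E$, then $c(n)-c(1)b(n)/n\in\mathbb Q$ for all $n\geq1$ [GKO, Thm. 1.1]. So the case $d=1$ gives the following.

**Corollary.** *For all but $O(X^2/\log X)$ pairs with $|A|,|B|\le X$, every good form for the newform of $E_{A,B}$ satisfies*
$$c(n)\in\mathbb Q\iff b(n)=0\qquad(n\ge1).$$

The remark after [BOR, Thm. 1.4] suggests that the coefficients of $f^+$ might all lie in $F_g$ as soon as some Hecke eigenvalue vanishes. Every $g_E$ has infinitely many vanishing eigenvalues [El], so this fails for almost all $E$.

The next theorem sharpens both algebraicity theorems of [BOR], for all $k\ge 2$ and all levels and characters.

**Theorem B.** *Let $f$ be good for $g$, and let $p\nmid6N$ be a prime with $p>k-2$. Let $v$ be a valuation of $\overline{\mathbb Q}\subset\mathbb C$ with $v(p)=1$ and valuation ring $\mathcal O$. Assume that the principal part of $f$ at $\infty$ lies in $\mathcal O[q^{-1}]$. Let $a\ge0$ and $m\ge1$ with $p\nmid m$.*

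1. *We have $c(p^am)-m^{1-k}\,\overline{b(m)}\,c(p^a)\in\mathcal O$.*
2. *If $b(p)=0$ and $a$ is odd, then $v(c(p^a))=-(k-1)(a+1)/2$.*
3. *If $g$ has CM by $K$, and either $p$ splits in $K$ or $a$ is even, then $c(p^am)\in\mathcal O$.*

Only finitely many $p$ are excluded. At all others, a CM form therefore satisfies
$$\min\{0,v(c(p^am))\}=\begin{cases}\min\{0,\ v(\overline{b(m)})-\frac{(k-1)(a+1)}2\}&\text{if $p$ is inert and $a$ is odd,}\\0&\text{otherwise.}\end{cases}$$
In particular, for every CM newform, $\alpha_p$ is a unit at all but finitely many inert primes.

The example of weight 4 and level 9 in [BOR] has $c(5)=49/5^3$ and $c(11)=-771/11^3$, as the theorem predicts. Its coefficient $c(2)=-1/4$ shows that some small primes must be excluded.

**Theorem C.** *Let $k\ge2$ and $f\in H_{2-k}(\Gamma_1(N))$. Suppose that $\xi_{2-k}f$ is a non-zero linear combination of forms $g_i(r_i\tau)$, where $g_i$ is a CM newform of level $N_i$ and $r_iN_i\mid N$. Then no positive integer multiple of $f^+$ has all its coefficients algebraic integers.*

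After rescaling $\tau$, binary theta series of weight $k\geq 2$ are such combinations. So this proves the unboundedness assertion in the conjecture of [ELS].

### 1.3. Scope and sources

I do not prove transcendence, and Theorem A does not identify any individual curve with $d(E)>1$. It gives nothing for boxes with $X^3\asymp Y^2$, which correspond to ordering by naive height.

Theorem A uses the $G$-function method of Bombieri [Bo] and André [An]. The idea of comparing several fibres to eliminate unknown constants appears in [BBU], with a precursor in [DZ]. Proposition 3.1 is a Bombieri-type inequality, proved by Gelfond's method in the manner of Dèbes [De]. We prove it in full because we need its uniformity. Lemma 5.2 adapts Katz's description of the kernel of $q\,d/dq$ in characteristic $p$ [K2].

## 2. From Fourier coefficients to a relation between power series

For a complex curve $E_{A,B}$ put $\omega=dx/y$ and $\eta=x\,dx/y$. There are unique numbers $s=s(E_{A,B})$ and $\lambda\ne0$ with
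$$[\eta]-s[\omega]=\lambda[\bar\omega]\quad\text{in }H^1(E_{A,B}(\mathbb C),\mathbb C).\tag{1}$$
The substitution $x=\beta x'$, $y=\beta^{3/2}y'$ gives
$$s(E_{A,B})=\beta\, s(E_{A/\beta^2,\,B/\beta^3})\qquad(\beta\in\mathbb C^\times).\tag{2}$$

The next lemma is a form of the known link between $s$ and mock modular forms; see [AGOR].

**Lemma 2.1.** *For $E=E_{A,B}$ over $\mathbb Q$ we have $[\mathbb Q(s(E)):\mathbb Q]\le d(E)$.*

*Proof.* Let $f$ be as in the definition of $d(E)$, and let $F=\mathbb Q(c(n):n\ne0)$. The differential $\partial f=\sum nc(n)q^n\,dq/q$ is meromorphic on $X_0(N)$ and regular on $Y_0(N)$. By the $q$-expansion principle it is defined over $F$.

Let $\varphi:X_0(N)\to E$ be a modular parametrization over $\mathbb Q$. The condition on the shadow says that $\bar\partial f$ is a non-zero multiple of $\varphi^*\bar\omega$. Since $\partial f+\bar\partial f$ is exact, (1) gives
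$$[\partial f]=t\,(\varphi^*[\eta]-s\,\varphi^*[\omega])\quad\text{in }H^1_{\rm dR}(Y_0(N)/\mathbb Q)\otimes\mathbb C$$
for some $t\neq0$. The classes $\varphi^*[\eta]$ and $\varphi^*[\omega]$ are rational and linearly independent. Hence $t,ts\in F$, so $s\in F$. ∎

In the rest of §§2–4, $\mathcal E_u$ is one of the three families
$$E_{1,u},\qquad E_{-1,u},\qquad E_{u,1}.$$
Correspondingly, let $D(u)$ be $4+27u^2$, $-4+27u^2$ or $4u^3+27$. In each case the zeros of $D$ lie on one circle about $0$, of radius greater than $1/3$.

Choose a basis $\gamma_+,\gamma_-$ of $H_1(\mathcal E_0(\mathbb C),\mathbb Q)$ on which complex conjugation acts by $+1,-1$. Continue it over $|u|\le1/3$. Put $\omega_\pm=\int_{\gamma_\pm}\omega$ and $\eta_\pm=\int_{\gamma_\pm}\eta$, and set
$$\Pi(u)=\begin{pmatrix}\omega_+&\omega_-\\ \eta_+&\eta_-\end{pmatrix},\qquad U(u)=\Pi(u)\Pi(0)^{-1}.$$

The Gauss–Manin equation has the form $U'=D^{-1}\mathcal B_1U$ with $\mathcal B_1\in M_2(\mathbb Q[u])$. Therefore
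$$\frac{U^{(l)}}{l!}=D^{-l}\mathcal B_lU,\qquad \mathcal B_0=I,\qquad(l+1)\mathcal B_{l+1}=D\mathcal B_l'-lD'\mathcal B_l+\mathcal B_l\mathcal B_1.\tag{3}$$
There is an absolute positive integer $c_0$ with the following two properties.

- **(G1)** The entries of $\mathcal B_l$ have degree at most $c_0l$, and coefficients of absolute value at most $c_0^l$.
- **(G2)** For each $n\geq 0$ there is a positive integer $\nu_n\le c_0^n$ with $\nu_n\mathcal B_l\in M_2(\mathbb Z[u])$ for all $l\le n$.

Property (G1) follows from the recurrence. Property (G2) is Galochkin's condition, which holds for Gauss–Manin connections [An, Ch. IV and the appendix to Ch. V].

Let $V_1,V_2$ be $2\times2$ matrices of indeterminates. A *form of bidegree $(h,h)$* is a polynomial that is homogeneous of degree $h$ in the entries of each $V_i$.

**Lemma 2.2.** *Let $u_1,u_2\in[-\frac13,\frac13]$ and $s_i=s(\mathcal E_{u_i})$. There is a non-zero form $R$ of bidegree $(2,2)$ over $\mathbb Q(s_1,s_2)$ with $R(U(u_1),U(u_2))=0$.*

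*Proof.* For real $u$, the cycles $\gamma_\pm$ remain eigenvectors of complex conjugation. So (1) reads $\eta_\pm-s\omega_\pm=\pm\lambda\omega_\pm$, and hence
$$(\eta_+-s\omega_+)\omega_-+(\eta_--s\omega_-)\omega_+=0.\tag{4}$$
Formula (2), with $\beta=-1$ or $\beta=e^{2\pi i/3}$, gives $s(\mathcal E_0)=0$. Thus the columns of $\Pi(0)$ are non-zero multiples of $(1,\pm\lambda_0)^t$, where $\lambda_0$ is the value of $\lambda$ at $u=0$.

For a matrix $V=(v_{ij})$ put
$$\phi_s(V)=v_{11}(v_{21}-sv_{11}),\qquad\psi_s(V)=v_{12}(v_{22}-sv_{12}).$$
Substituting $\Pi(u_i)=U(u_i)\Pi(0)$ in (4) gives $\phi_{s_i}(U(u_i))=\lambda_0^2\,\psi_{s_i}(U(u_i))$. So we may take
$$R=\phi_{s_1}(V_1)\psi_{s_2}(V_2)-\psi_{s_1}(V_1)\phi_{s_2}(V_2).$$
This is non-zero because its two terms are non-zero and involve disjoint sets of variables. ∎

**Lemma 2.3.** *Let $a_1\ne a_2$ be positive integers. The monomials of bidegree $(h,h)$, evaluated at $(U(a_1u),U(a_2u))$, are linearly independent over $\mathbb C(u)$.*

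*Proof.* The family has non-constant $j$-invariant, so the monodromy group $\Gamma$ of $U$ is Zariski dense in $\mathrm{SL}_2$. The finite singularities of $U(a_1u)$ and $U(a_2u)$ lie on different circles. A small loop about any one of them therefore acts on only one of the two matrices. It follows that the pair has monodromy group $\Gamma\times\Gamma$.

Suppose that $Q(u;U(a_1u),U(a_2u))=0$, with $Q$ of bidegree $(h,h)$. Analytic continuation gives $Q(u;U(a_1u)M_1,U(a_2u)M_2)=0$ for all $M_i\in\Gamma$. By density this holds for all $M_i\in\mathrm{SL}_2(\mathbb C)$, and by homogeneity for all $M_i\in\mathrm{GL}_2(\mathbb C)$. Thus $Q=0$. ∎

## 3. A uniform Diophantine inequality

We use two standard tools.

**Siegel's lemma.** Let $K$ be a number field of degree $e$. Consider $r$ homogeneous linear equations in $r'\ge2er$ unknowns. Suppose their coefficients are integers of $K$ whose conjugates all have absolute value at most $Z\ge1$. Then there is a non-zero solution in rational integers bounded by $(C_Kr'Z)^{2er/r'}$, where $C_K$ depends only on $K$. This follows from the usual lemma over $\mathbb Z$ by expanding in an integral basis.

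**Shidlovskii's lemma** [Sh, Ch. 3]. Let $y_1,\dots,y_m$ be holomorphic at $0$ and linearly independent over $\mathbb C(u)$. Suppose they satisfy a homogeneous first-order linear system over $\mathbb C(u)$. For polynomials $P_j$ of degree at most $n$, not all zero, we have $\operatorname{ord}_0\sum P_jy_j\le mn+O(1)$. The implied constant depends only on the $y_j$.

**Proposition 3.1.** *There is an absolute constant $C_0\ge1$ with the following property. Let $K\subset\mathbb C$ be a number field of degree $e$, and let $a_1,a_2$ be integers with $1\le a_1<a_2\le P$. Let $\rho\in K$ satisfy $0<|\rho|<1/(3P)$, with all conjugates of absolute value at most $1$. Let $H\ge2$ be an integer such that $H\rho$ is an algebraic integer.*

*Suppose that a non-zero form $R$ of bidegree $(2,2)$ over $K$ vanishes at $(U(a_1\rho),U(a_2\rho))$. Then, for every integer $h\ge24e$,*
$$\log\frac1{|\rho|}\le C_0\left(\frac{e\log H}{h}+h^7\log P\right).\tag{5}$$

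The height of $R$ does not appear in (5). This matters because we have no bound for the heights of the numbers $s_i$.

*Proof.* Let $n$ be an integer tending to infinity, with all other data fixed. The letter $C$ denotes absolute constants. Terms $o(n)$ may depend on all the fixed data, including $R$ and $K$.

*Step 1: counting conditions.* The space $\mathcal P_h$ of forms of bidegree $(h,h)$ over $K$ has dimension $m=\binom{h+3}3^2\le h^6$. Its subspace $R\,\mathcal P_{h-2}$ has codimension
$$\mu=m\left(1-\Big(1-\frac3{h+2}\Big)^2\Big(1-\frac3{h+3}\Big)^2\right)\le\frac{12m}h.$$
Fix a linear map $\Lambda:\mathcal P_h\to K^\mu$ with this kernel, whose matrix in the monomial basis has integral entries.

Consider
$$Q(u;V_1,V_2)=\sum_{0\le j<n}\ \sum_M x_{j,M}\,u^jM(V_1,V_2),$$
where $M$ runs over the monomials in $\mathcal P_h$ and the $x_{j,M}$ are $mn$ unknown integers. Put $F(u)=Q(u;U(a_1u),U(a_2u))$.

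*Step 2: vanishing at $\rho$.* Set $\theta=H^{c_0+6}D(a_1\rho)D(a_2\rho)$, a non-zero algebraic integer. By (3),
$$U(a_i(\rho+\theta w))=W_i(w)U(a_i\rho),\qquad W_i(w)=\sum_{l\ge0}\left(\frac{a_i\theta}{D(a_i\rho)}\right)^l\mathcal B_l(a_i\rho)\,w^l.$$
The number $\theta/D(a_i\rho)$ is $H^{c_0}$ times an algebraic integer. By (G1) and (G2), for $l<n$ the coefficient of $w^l$ in $W_i$ becomes integral on multiplication by $\nu_n$. Before this multiplication, the conjugates of its entries are at most $(HP)^{Cl}$ in absolute value.

Expand
$$Q(\rho+\theta w;\,W_1(w)V_1,\,W_2(w)V_2)=\sum_lQ_l(V_1,V_2)\,w^l,\qquad Q_l\in\mathcal P_h,$$
and impose $\Lambda(Q_l)=0$ for $0\le l<n$. These $Q_l$ are then multiples of $R$, so $F$ vanishes to order at least $n$ at $\rho$.

This is a system of $\mu n$ linear equations over $K$ in the $x_{j,M}$. Each monomial $M$ has $2h$ factors, so multiplication by $H^n\nu_n^{2h}$ makes the coefficients of the system integral. Their conjugates are then bounded by
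$$\exp\big(Cn(\log HP+h)+o(n)\big).$$
Indeed, the binomial coefficients from $(\rho+\theta w)^j$ are at most $2^n$. The number of terms is polynomial in $n$, and $\Lambda$ is fixed.

Since $e\mu/m\le12e/h\le1/2$, Siegel's lemma gives a non-zero integer solution with
$$\log\max|x_{j,M}|\le C\,\frac eh\,n(\log HP+h)+o(n).\tag{6}$$

*Step 3: the first coefficient at $0$.* By Lemma 2.3, $F\ne0$. Write $F=\kappa u^T+\cdots$ with $\kappa\ne0$. The $m$ functions $M(U(a_1u),U(a_2u))$ satisfy a linear differential system over $\mathbb Q(u)$. So Shidlovskii's lemma gives $T\le mn+o(n)$.

By (3), $U(u)=\sum_l D(0)^{-l}\mathcal B_l(0)u^l$. Hence $D(0)^T\nu_T^{2h}\kappa$ is a non-zero integer, and
$$\log|\kappa|\ge-ChT.\tag{7}$$

*Step 4: comparison.* The function $F$ is holomorphic on a neighbourhood of the disc $|u|\le r$, where $r=1/(3P)$. Jensen's formula gives
$$|\kappa|\,r^T\left(\frac r{|\rho|}\right)^n\le\max_{|u|=r}|F(u)|\le \exp(o(n))\max|x_{j,M}|.$$
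Take logarithms, insert (6) and (7), divide by $n$, and let $n\to\infty$. We obtain
$$\log\frac1{|\rho|}\le(m+1)\log3P+Chm+C\,\frac eh(\log HP+h).$$
Since $m\le h^6$, $e\le h$ and $P\ge2$, this implies (5). ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *Let $Z\ge3$ and $P\ge4$. Let $S$ be a set of integers in $[1,Z]$. Suppose that, for every positive integer $r$, at most one of $r,2r,\dots,\lfloor P\rfloor r$ lies in $S$. Then $|S|\ll Z/\log\min(P,Z)$.*

*Proof.* We may assume $4\le P\le Z$. Given $n\in S$, remove prime factors that are at most $\sqrt P$, one at a time. Stop when none remains or when the product removed exceeds $\sqrt P$.

This writes $n=ar$ with $a\le P$, where either $r\le Z/\sqrt P$ or $r$ has no prime factor at most $\sqrt P$. The map $n\mapsto r$ is injective on $S$. By the standard upper bound sieve, the number of possible $r\le Z$ is $O(Z/\sqrt P+Z/\log P)$. ∎

Call a nonsingular pair $(A,B)$ *exceptional* if $d(E_{A,B})\le d$.

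**Part (1).** Note that $G\le3L$. Put $C_1=216C_0$, and define $h$ and $P$ by
$$h=\lceil C_1d^2L/G\rceil,\qquad\log P=\frac G{16C_0h^7}.$$
Then $h\ge72d^2$ and $1/\log P\ll d^{14}L^7/G^8$. If $P<4$ the asserted bound is trivial, so assume $P\ge4$.

*The case $X^3>Y^2$.* Fix $A$ with $X\exp(-G/8)\le|A|\le X$. Suppose that $(A,a_1r)$ and $(A,a_2r)$ are both exceptional, where $r$ is an integer with $0<|r|\le Y$ and $1\le a_1<a_2\le P$. Put
$$\beta=|A|^{1/2},\qquad\rho=r/\beta^3,\qquad H=2A^2,\qquad\mathcal E_u=E_{\operatorname{sgn}A,\,u}.$$
Then $H\rho$ is integral and $\log H\le2L$. All conjugates of $\rho$ have the same absolute value, and
$$|\rho|\le \exp(-G/4)<1/(3P).$$

By Lemma 2.1 and (2), the field
$$K=\mathbb Q\big(\beta,\,s(\mathcal E_{a_1\rho}),\,s(\mathcal E_{a_2\rho})\big)$$
has degree $e\le3d^2$. Lemma 2.2 supplies a relation over $K$. Proposition 3.1 now gives
$$\frac G4\le C_0\left(\frac{6d^2L}h+h^7\log P\right)\le\frac G{16}+\frac G{16},$$
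a contradiction.

Apply Lemma 4.1 to the positive and negative values of $B$ separately. For each such $A$, the number of exceptional $B$ with $|B|\le Y$ is $O(Y/\log P+Y/\log Y)$. The omitted values of $A$ form a proportion
$$O\big(\exp(-G/8)+1/X\big)=O\big(L^7/G^8+1/\log X\big).$$
This proves the bound in this case.

*The case $X^3<Y^2$.* Fix $B$ with $Y\exp(-G/8)\le|B|\le Y$, and consider pairs $(a_ir,B)$ with $0<|r|\le X$. Let $\beta$ be the real cube root of $B$, and put
$$\rho=r/\beta^2,\qquad H=2|B|,\qquad\mathcal E_u=E_{u,1}.$$
Again $H\rho$ is integral, $\log H\le2L$ and $e\le 3d^2$. All conjugates of $\rho$ have absolute value at most $\exp(-G/3+G/12)=\exp(-G/4)$. The argument above applies with the roles of $A$ and $B$ exchanged.

**Part (2).** Take $P=|A|^{\delta/d^{14}}$ with $\delta<1/2$. We may assume $P\ge2$. Put
$$\rho=|A|^{-3/2},\qquad H=A^2,\qquad h=\lceil C_1d^2\rceil,\qquad\mathcal E_u=E_{\operatorname{sgn}A,\,u}.$$
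Then $3P\le P^3<1/\rho$. Two exceptional values $B=a_1,a_2\le P$ would give, as above,
$$\tfrac32\log|A|\le\left(\tfrac1{36}+C_0(2C_1)^7\delta\right)\log|A|.$$
This is false for a sufficiently small absolute constant $\delta$. ∎

## 5. Denominators

Fix a prime $p$ and a valuation $v$ of $\overline{\mathbb Q}$ with $v(p)=1$. Let $\mathcal O$ be its valuation ring, $\mathfrak m$ the maximal ideal, and $\mathbb F=\overline{\mathbb F}_p$ the residue field.

We use the following standard facts for $M\ge3$ with $p\nmid M$; see [K1, Ch. 1–2] and [K2].

- The modular curve $X(M)$ has a smooth proper model over $\mathcal O$ with connected fibres. At each cusp, $t=q^{1/M}$ is a local parameter.
- Forms of weight $w$ are sections of $\underline\omega^w$, where $\deg\underline\omega>0$. The map $F\mapsto F\,dq/q$ identifies $\underline\omega^2$ with $\Omega^1(\text{cusps})$.
- A weakly holomorphic form with algebraic coefficients is defined over a number field and has bounded denominators. If its expansion at $\infty$ is over $\mathcal O$, then the form is defined over $\mathcal O$.
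- Holomorphic forms of weight $w\ge2$ over $\mathbb F$ lift to $\mathcal O$. The space $M_w(\Gamma(M))$ has a basis in $\mathbb Z[[t]]$.
- The Hasse invariant $\mathrm{Ha}$ has level one, weight $p-1$, simple zeros, and expansion $1$ at every cusp.

We also use the Bruinier–Funke pairing [BF, Prop. 3.5]. For a cusp form $g'$, it expresses $(g',\xi_{2-k}f)$ as the sum over the cusps of the residues of $f^+g'\,dq/q$, using the holomorphic part of $f$ at each cusp. If $f$ is good for $g$, it gives
$$\sum_{n\ge1}c(-n)b(n)=1.\tag{8}$$

### 5.1. Two lemmas

The *polar part* of an expansion is the part with strictly negative exponents.

**Lemma 5.1.** *Let $F$ be weakly holomorphic of weight $2-k$ on $\Gamma(M)$. Suppose that its polar parts at all cusps, and its constant term at $\infty$, are over $\mathcal O$. Then $F$ is defined over $\mathcal O$.*

*Proof.* On forms with bounded pole order, the linear map recording these data is injective and is defined over $\overline{\mathbb Q}$. So $F$ is defined over $\overline{\mathbb Q}$.

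If $F$ is not integral, choose $\varpi\in\mathfrak m$ such that $\varpi F$ is integral with non-zero reduction. This reduction is a regular section of $\underline\omega^{2-k}$ that vanishes at $\infty$. That is impossible, since $\deg\underline\omega^{2-k}\le0$. ∎

**Lemma 5.2.** *Let $p>k-2$. Let $\Phi$ be weakly holomorphic of weight $2-k$ on $X(M)_{\mathbb F}$, with expansion at $\infty$ in $\mathbb F((t^p))$. Then $\Phi\,\mathrm{Ha}^{2-k}=\Psi^p$ for a weakly holomorphic form $\Psi$ of weight $2-k$ over $\mathbb F$.*

*Proof.* The left side is a rational section of $\underline\omega^{p(2-k)}$. Divide it by the $p$-th power of a non-zero rational section of $\underline\omega^{2-k}$. The resulting function has zero differential, so it is a $p$-th power. This gives $\Psi$ as a rational section.

At any point $x$ that is not a cusp, $p\operatorname{ord}_x\Psi\ge-(k-2)>-p$. So $\Psi$ is regular at $x$. ∎

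For an integer matrix $\alpha=\left(\begin{smallmatrix}*&*\\ r&s\end{smallmatrix}\right)$ of positive determinant, put
$$(f|\alpha)(\tau)=(r\tau+s)^{k-2}f(\alpha\tau).$$
This is a right action. We write $F[n]$ for the coefficient of $q^n$ in $F$. Coefficients with non-integral index are zero.

### 5.2. Proof of Theorem B

**Integral auxiliary forms.** For $\alpha$ as above and $\gamma\in\mathrm{SL}_2(\mathbb Z)$, write
$$\alpha\gamma=\gamma'\alpha',\tag{9}$$
with $\gamma'\in\mathrm{SL}_2(\mathbb Z)$ and $\alpha'$ integral and upper triangular.

If $\gamma'\in\Gamma_0(N)$, then $f|\gamma'$ is a root of unity times $f$. Otherwise $f|\gamma'$ is bounded as $y\to\infty$. Since $k\ge2$, it follows that the holomorphic part of $f|\alpha$ has polar part over $\mathcal O$ at every cusp. If $\alpha$ is upper triangular, its constant term at $\infty$ also lies in $\mathcal O$. Lemma 5.1 therefore gives:

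> $(*)$ If an $\mathcal O$-linear combination of forms $f|\alpha$, with $\alpha$ upper triangular, is weakly holomorphic of level prime to $p$, then its coefficients lie in $\mathcal O$.

For every prime $\ell$, with $\chi(\ell)=0$ if $\ell\mid N$, put
$$F_\ell=\sum_{j=0}^{\ell-1}f\Big|\begin{pmatrix}1&j\\0&\ell\end{pmatrix}+\chi(\ell)\,f\Big|\begin{pmatrix}\ell&0\\0&1\end{pmatrix}-\overline{b(\ell)}f=\ell^{k-1}f|T_\ell-\overline{b(\ell)}f.$$
The non-holomorphic coefficient of $f$ of index $-n$ is a fixed multiple of $n^{1-k}\overline{b(n)}$. Moreover,
$$\overline{b(\ell n)}+\chi(\ell)\ell^{k-1}\overline{b(n/\ell)}=\overline{b(\ell)}\,\overline{b(n)}.\tag{10}$$
So the non-holomorphic part of $F_\ell$ vanishes, and $F_\ell\in M^!_{2-k}(\Gamma_0(N),\chi)$. By $(*)$,
$$F_\ell[n]=\ell^{k-1}c(\ell n)+\chi(\ell)c(n/\ell)-\overline{b(\ell)}c(n)\in\mathcal O.\tag{11}$$

**Part (1).** Fix $a$. For $m\geq1$ prime to $p$, let $x(m)$ be the class of $m^{k-1}c(p^am)$ in the $\mathcal O$-module $\mathbb C/\mathcal O$. For $\ell\ne p$, (11) gives
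$$x(\ell m)+\chi(\ell)\ell^{k-1}x(m/\ell)=\overline{b(\ell)}\,x(m).$$
By (10) and induction, $x(m)=\overline{b(m)}\,x(1)$. Since $m$ is a unit, this is part (1).

**Part (2).** Let $b(p)=0$. By (11), $p^{k-1}c(p)\in\mathcal O$, and
$$p^{k-1}c(p^a)+\chi(p)c(p^{a-2})\in\mathcal O\qquad(a\ge3).$$
By induction on $a$, it suffices to show that $p^{k-1}c(p)$ is a unit. Suppose instead that it lies in $\mathfrak m$.

For $p\nmid n$ we have $F_p[n]=p^{k-1}c(pn)$. This lies in $\mathfrak m$, by part (1) when $n>0$ and by integrality of the principal part when $n<0$. So the reduction $\Phi$ of $F_p$ has expansion in $\mathbb F((q^p))$. Take $M=3N$, and let $\Psi$ be given by Lemma 5.2.

If $\alpha$ in (9) is upper triangular of determinant $p$, then reduction modulo $N$ shows that $\gamma\in\Gamma_0(N)$ if and only if $\gamma'\in\Gamma_0(N)$. Hence $F_p$, and therefore $\Psi$, has poles only in the $\Gamma_0(N)$-orbit of $\infty$.

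Choose $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ that preserves $v$ and induces $x\mapsto x^{1/p}$ on $\mathbb F$. Let $\tilde g$ be the reduction of the cusp form $g^\sigma$. Then $\tilde g^p$ has expansion $\sum b(n)q^{pn}$ and character $\bar\chi$ modulo $\mathfrak m$. So
$$(\Psi\tilde g)^p=\Phi\,\mathrm{Ha}^{2-k}\tilde g^p$$
is $\Gamma_0(N)$-invariant. Since $p$-th roots are unique, the weight 2 form $\Psi\tilde g$ is invariant too.

The differential $\Psi\tilde g\,dq/q$ therefore descends to the quotient of $X(M)_{\mathbb F}$ by $\Gamma_0(N)$. The quotient map is tamely ramified because $p\nmid6M$. So the descended differential is regular away from the single point below $\infty$. By the residue theorem, the constant term of $\Psi\tilde g$ at $\infty$ is zero.

However, by (11) and (8), the $p$-th power of that constant term is the reduction of
$$\sum_{n\ge1}F_p[-pn]\,b(n)\equiv\chi(p)\sum_{n\ge1}c(-n)b(n)=\chi(p)\not\equiv0\pmod{\mathfrak m}.$$
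This contradiction proves part (2).

**Part (3).** Let $\chi_K$ be the quadratic character of $K$. It is odd, and its conductor $D_K$ divides $N$. As in [BOR], keep only those terms of $f$ whose index $n$ satisfies $\chi_K(n)=1$. The result is an $\mathcal O$-linear combination of the translates $f(\tau+j/D_K)$, and it is modular on $\Gamma(ND_K^2)$.

Its non-holomorphic part vanishes, because for $n>0$ the condition $\chi_K(-n)=1$ implies $b(n)=0$. By $(*)$, $c(n)\in\mathcal O$ whenever $\chi_K(n)=1$. Under our hypothesis this applies to $n=p^a$, and part (1) finishes the proof. ∎

### 5.3. Proof of Theorem C

Suppose the contrary. After scaling, we may assume that all $c(n)$ are algebraic integers. The discriminants of the CM fields divide $N$, so $N\ge3$.

Choose an integer $j\ge k$ such that $f|\gamma=O(e^{2\pi jy})$ as $y\to\infty$ for all $\gamma\in\mathrm{SL}_2(\mathbb Z)$. Put $w=12j+2-k$ and $t=q^{1/N}$. Let $e_1,\dots,e_r$ be a $\mathbb Z$-basis of $M_w(\Gamma(N))\cap\mathbb Z[[t]]$, and let $\Delta$ be the discriminant cusp form.

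Let $p>k$ be a prime with $p\equiv-1\pmod N$, and choose $v$ above it. Then $p$ is inert in each of the CM fields, so $T_p$ kills the shadow of $f$. Also, the diamond operator $\langle p\rangle$ acts as $(-1)^k$. Hence
$$F=p^{k-1}f|T_p=\sum_n\big(p^{k-1}c(pn)+(-1)^kc(n/p)\big)q^n$$
is weakly holomorphic. By (9), its poles have order at most $jp$, measured in powers of $q$. Its reduction modulo $\mathfrak m$ has expansion $(-1)^kf^+(q^p)$.

The form $\Psi$ given by Lemma 5.2 therefore has poles of order at most $j$. So $\Psi\Delta^j$ is holomorphic of weight $w$, and its expansion lies in the $\mathbb F$-span of the reductions of the $e_i$. Raising every coefficient to the $p$-th power preserves this span. It turns the expansion of $\Psi\Delta^j$ into the reduction of $(-1)^kf^+\Delta^j$.

Consequently every $(r+1)\times(r+1)$ minor of the coefficient matrix of $f^+\Delta^j,e_1,\dots,e_r$ lies in $\mathfrak m$. Each minor is a fixed algebraic integer, and this holds for infinitely many $p$. So all the minors vanish. Thus $f^+\Delta^j\in M_w(\Gamma(N))$, and $f^+$ is a weakly holomorphic modular form.

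It follows that $f^-=f-f^+$ is a harmonic Maass form on $\Gamma(N)$. It is killed by $(q\,d/dq)^{k-1}$ [BOR, Thm. 1.1]. By Bol's identity the same holds for every $f^-|\gamma$, so all principal parts of $f^-$ are constant. The Bruinier–Funke pairing then gives $\|\xi_{2-k}f^-\|^2=0$. This contradicts $\xi_{2-k}f^-=\xi_{2-k}f\ne0$. ∎
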